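# Exactly one-way conversion between microwave and optical photons in electro-optomechanical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an electro-optomechanical system can convert photons between a microwave mode and an optical mode with a backward transmission that is zero at every signal frequency. The system has three mechanical modes and one auxiliary cavity, and uses only red-sideband optomechanical couplings. Both numbers are minimal. The result holds in the standard linearized rotating-wave model, with no adiabatic elimination and for arbitrary mechanical damping rates. For weak damping the forward efficiency approaches unity in a flat passband. We derive sharp limits on the efficiency of any such converter, at given cooperativities and at given bandwidth. We also give closed-form parameters for an $N$-port circulator in which every unwanted transmission between signal ports vanishes at all frequencies.

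## I. Introduction

Superconducting processors work with microwave photons, whereas long quantum links need optical ones. A mechanical resonator can couple to both kinds of field [1], and efficient conversion through such a resonator has been demonstrated [2]. An ordinary converter works equally well in both directions, so it also returns reflections and noise from the link to the source.

Nonreciprocal conversion removes this return path. Building on the reservoir-engineering method of Metelmann and Clerk [3], Xu, Li, Chen and Liu [4] proposed to link the two cavities through two mechanical modes, so that the two paths cancel in one direction. They added an auxiliary cavity to damp one mechanical mode and obtained a three-port circulator. Isolators and circulators with two mechanical modes were then realized in microwave circuits [5–7]. Tian and Li [8] suppressed the mechanical noise with a directly coupled auxiliary cavity, and Eshaqi-Sani, Zippilli and Vitali [9] treated radio-frequency signals. In these devices the backward transmission vanishes only at isolated frequencies.

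Strong isolation over a finite band has been obtained with optomechanical lattices [10] and with parametric filter networks [11]. Sequential modulation has also been proposed for nonreciprocal conversion [12]. Isolation at all frequencies is the defining property of a cascaded quantum system [13], but the constructions of Refs. [3,14] reach it with a direct coupling between the cavities and an infinitely fast reservoir mode. The frequency-independent blockade of Ref. [15] relies on a second, coherent input signal. To our knowledge it has remained open whether finitely many modes with only optomechanical couplings can isolate exactly.

Here we show that they can, and that one mechanical mode more than in Ref. [4] is necessary and sufficient. The idea is to build a cascaded system [3,13] out of superpositions of the auxiliary cavity mode and a mechanical mode. The remaining mechanical couplings are then removed by diagonalization, as in the transversal form of microwave filters [16].

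In Sec. II we introduce the model and its scattering matrix. In Sec. III we find the minimal one-way converter and the limits on its performance. The circulator is constructed in Sec. IV, and Sec. V contains the conclusions.

## II. Model

We consider cavity modes $a_i$ and $n$ nondegenerate mechanical modes $b_j$. The modes $a_1$ and $a_2$ carry the signal, one being microwave and the other optical. The modes $a_k$ with $k\ge3$ are auxiliary. Each mode has its own bath, and there are no cavity–cavity or mechanical–mechanical couplings. The Hamiltonian is ($\hbar=1$)

$$
H=\sum_i\omega_{a,i}a_i^\dagger a_i+\sum_j\omega_{b,j}b_j^\dagger b_j+\sum_{i,j}\Big[g_{ij}a_i^\dagger a_i(b_j+b_j^\dagger)+\big(\Omega_{ij}a_ie^{i\nu_{ij}t}+{\rm H.c.}\big)\Big].
\tag{1}
$$

The tones lie near the red sidebands, at $\nu_{ij}=(\omega_{a,i}-\Delta_i)-(\omega_{b,j}-\delta_j)$. We make the same approximations as Ref. [4]: we linearize about the driven fields and drop the nonresonant terms. This requires the mechanical frequencies and their differences to be much larger than all couplings, linewidths and detunings. In the rotating frame,

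$$
H_{\rm int}=\sum_i\Delta_ia_i^\dagger a_i+\sum_j\delta_jb_j^\dagger b_j+\sum_{i,j}\big(G_{ij}a_i^\dagger b_j+{\rm H.c.}\big).
\tag{2}
$$

Each complex coupling $G_{ij}$ is set by the amplitude and phase of one tone. All exact statements below refer to Eq. (2).

Let $\kappa_i>0$ and $\gamma_j$ be the cavity and mechanical damping rates, and put $q_i=\kappa_i/2+i\Delta_i$ and $p_j=\gamma_j/2+i\delta_j$. The vector $V$ of annihilation operators obeys the quantum Langevin equations

$$
\dot V=-MV+\sqrt\Gamma\,V_{\rm in},\qquad
M=\begin{pmatrix}M_a&iG\\ iG^\dagger&M_b\end{pmatrix},
\tag{3}
$$

where $M_a={\rm diag}(q_i)$, $M_b={\rm diag}(p_j)$ and $\Gamma={\rm diag}(\kappa_i,\gamma_j)$. With $s=-i\omega$, input–output theory [17] gives the scattering matrix

$$
U=\sqrt\Gamma\,(s+M)^{-1}\sqrt\Gamma-I .
\tag{4}
$$

Since $M+M^\dagger=\Gamma$, the system is stable for $\gamma_j>0$, and $U$ is unitary at real $\omega$. The probability of scattering from port $k$ to port $i$ is $T_{ik}=|U_{ik}|^2$. Internal cavity loss only multiplies $T_{ik}$ ($i\ne k$) by the two extraction efficiencies, so we omit it.

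Define the vectors $v_i=(G_{i1}^*,\dots,G_{in}^*)^T$. Eliminating the auxiliary cavities and the mechanical modes exactly gives the mechanical susceptibility and the self-energy

$$
\chi=\Big[s+M_b+\sum_{k\ge3}\frac{v_kv_k^\dagger}{s+q_k}\Big]^{-1},\qquad \Sigma_{il}=v_i^\dagger\chi v_l\quad(i,l=1,2).
\tag{5}
$$

With $d_i=s+q_i+\Sigma_{ii}$, the transmission coefficients are

$$
U_{12}=\frac{-\sqrt{\kappa_1\kappa_2}\,\Sigma_{12}}{d_1d_2-\Sigma_{12}\Sigma_{21}},\qquad
U_{21}=\frac{-\sqrt{\kappa_1\kappa_2}\,\Sigma_{21}}{d_1d_2-\Sigma_{12}\Sigma_{21}} .
\tag{6}
$$

We call the converter *one-way* if $U_{12}$ vanishes at all frequencies and $U_{21}$ does not, that is, if

$$
\Sigma_{12}\equiv0,\qquad \Sigma_{21}\not\equiv0 .
\tag{7}
$$

These functions are rational, so vanishing on any interval already implies vanishing identically. Condition (7) does not involve $\kappa_{1,2}$, $\Delta_{1,2}$ or the overall scales of $v_1$ and $v_2$. It therefore survives drifts of these quantities.

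## III. Optical nonreciprocity

As a benchmark, take the design of Ref. [4] with $\kappa_1=\kappa_2=\kappa$, loop phase $3\pi/2$ and $\gamma_1\to0$. Its Eqs. (18) and (19) give

$$
\frac{T_{12}}{T_{21}}=\Big(\frac{2\omega-\kappa}{2\omega+\kappa}\Big)^2 .
\tag{8}
$$

The isolation exceeds 20 dB over a width of about $0.2\kappa$, and 40 dB over about $0.02\kappa$. We first show that no choice of parameters makes that architecture one-way.

### Minimal number of modes

Without auxiliary cavities, $\Sigma_{12}=\sum_jG_{1j}G_{2j}^*/(s+p_j)$. At each distinct pole, the residue of $\Sigma_{21}$ is the complex conjugate of the residue of $\Sigma_{12}$. Hence $\Sigma_{12}\equiv0$ implies $\Sigma_{21}\equiv0$, for every $n$.

Now allow any number of auxiliary cavities. At large $s$ we have $\Sigma_{12}=v_1^\dagger v_2/s+O(s^{-2})$, so Eq. (7) requires

$$
v_1^\dagger v_2=0,\qquad v_1\ne0,\qquad v_2\ne0 .
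\tag{9}
$$

This excludes $n=1$. For $n=2$, use $v_1/|v_1|$ and $v_2/|v_2|$ as an orthonormal basis. In this basis $\chi_{12}\equiv0$, so the inverse of the $2\times2$ matrix $\chi$ is also triangular:

$$
(M_b)_{12}+\sum_{k\ge3}\frac{(v_kv_k^\dagger)_{12}}{s+q_k}\equiv0 .
\tag{10}
$$

The constant term and the residue at each distinct pole must vanish separately. The matrix $M_b$ is normal, and a normal triangular matrix is diagonal. Each residue matrix is Hermitian, so it is diagonal too. Thus $\chi$ is diagonal and $\Sigma_{21}\equiv0$.

*A one-way converter therefore needs at least three mechanical modes and at least one auxiliary cavity.*

### Construction of a one-way converter

Consider two fictitious chains, labeled $i=1,2$. Chain $i$ consists of $a_i$, then $m_i\ge1$ intermediate modes, and finally an end mode $e_i$. Neighboring modes have real beam-splitter couplings, and there are no detunings. Choose rates $\Lambda_1,\Lambda_2>0$, put $\Lambda=\Lambda_1+\Lambda_2$, and define

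$$
a_3=\frac{\sqrt{\Lambda_1}\,e_1+\sqrt{\Lambda_2}\,e_2}{\sqrt\Lambda},\qquad
\beta_0=\frac{\sqrt{\Lambda_2}\,e_1-\sqrt{\Lambda_1}\,e_2}{\sqrt\Lambda}.
\tag{11}
$$

Join the chains by the interaction

$$
H_\times=\tfrac i2\sqrt{\Lambda_1\Lambda_2}\,(e_1^\dagger e_2-e_2^\dagger e_1)=\tfrac i2\sqrt{\Lambda_1\Lambda_2}\,(\beta_0^\dagger a_3-a_3^\dagger\beta_0).
\tag{12}
$$

Let $\beta_0$ and all intermediate modes have a common damping rate $\gamma\ge0$, and let $a_3$ have the rate $\kappa_3=\Lambda+\gamma$.

This network is of the form (2). Indeed, the Hamiltonian has no term coupling $a_1$, $a_2$ and $a_3$ to one another, because $m_i\ge1$. The part that contains only $\beta_0$ and the intermediate modes can be diagonalized by a unitary transformation, which leaves their common damping unchanged. We identify its eigenmodes with the mechanical modes $b_j$ and its eigenvalues with the detunings $\delta_j$. The result is a system with $n=m_1+m_2+1$ mechanical modes and the single auxiliary cavity $a_3$.

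In the chain basis, the damping and $H_\times$ together give the following block of $M$ on $(e_1,e_2)$:

$$
\frac\gamma2I+\frac12\begin{pmatrix}\Lambda_1&\sqrt{\Lambda_1\Lambda_2}\\ \sqrt{\Lambda_1\Lambda_2}&\Lambda_2\end{pmatrix}
+\frac{\sqrt{\Lambda_1\Lambda_2}}2\begin{pmatrix}0&-1\\1&0\end{pmatrix}
=\begin{pmatrix}\frac{\Lambda_1+\gamma}2&0\\ \sqrt{\Lambda_1\Lambda_2}&\frac{\Lambda_2+\gamma}2\end{pmatrix}.
\tag{13}
$$

No other element of $M$ connects the chains, so $M$ is block triangular. Let $M_i$ be its diagonal block for chain $i$, which is a symmetric matrix, and let $t_i=\sqrt{\kappa_i\Lambda_i}\,[(s+M_i)^{-1}]_{e_ia_i}$. Inverting the triangular matrix gives

$$
U_{12}\equiv0,\qquad U_{21}=-t_1t_2,\qquad U_{13}=\sqrt{\kappa_3/\Lambda}\;t_1,\qquad U_{32}=\sqrt{\kappa_3/\Lambda}\;t_2 .
\tag{14}
$$

The shortest chains, $a_i$–$\beta_i$–$e_i$ with successive couplings $J_i$ and $K_i$, have $n=3$ and

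$$
t_i=\frac{-\sqrt{\kappa_i\Lambda_i}\,J_iK_i}{\big(s+\frac{\kappa_i}2\big)\big[\big(s+\frac\gamma2\big)\big(s+\frac{\Lambda_i+\gamma}2\big)+K_i^2\big]+J_i^2\big(s+\frac{\Lambda_i+\gamma}2\big)} .
\tag{15}
$$

*Three mechanical modes and one auxiliary cavity are therefore also sufficient.*

As a specific example, take $\kappa_1=\kappa_2=\kappa+\gamma$, $\Lambda_i=\kappa$ and $J_i=K_i=J\equiv\kappa/\sqrt8$. The mechanical eigenmodes are $b_2=(\beta_1+\beta_2)/\sqrt2$ and $b_{1,3}=(\beta_1-\beta_2)/2\mp\beta_0/\sqrt2$. The physical parameters are $\Delta_i=0$, $\kappa_3=2\kappa+\gamma$, and

$$
(\delta_1,\delta_2,\delta_3)=(-J,0,J),\qquad
G=J\begin{pmatrix}1/2&1/\sqrt2&1/2\\-1/2&1/\sqrt2&-1/2\\ i&1&-i\end{pmatrix}.
\tag{16}
$$

In terms of the Butterworth polynomial $B(x)=x^3+2x^2+2x+1$, Eqs. (14) and (15) give

$$
U_{12}\equiv0,\qquad U_{21}=-\frac{1+\gamma/\kappa}{B(x)^2},\qquad x=\frac{\gamma-2i\omega}{\kappa}.
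\tag{17}
$$

Since $B(x)B(-x)=1-x^6$, the limit $\gamma\to0$ is

$$
T_{12}(\omega)=0,\qquad T_{21}(\omega)=\big[1+(2\omega/\kappa)^6\big]^{-2}.
\tag{18}
$$

The efficiency is then unity at $\omega=0$ and exceeds 99% over a width of $0.41\kappa$. At finite damping, $T_{21}(0)=1-6\gamma/\kappa+O(\gamma^2/\kappa^2)$, which is 0.994 for $\gamma=\kappa/1000$.

The design uses nine tones, compared with five in the auxiliary-cavity design of Ref. [4]. Its largest coupling is $0.35\kappa$, compared with $\sqrt{40}\,\kappa$ there, and it needs no strongly damped mechanical mode.

### Unequal mechanical damping

Real mechanical modes have different damping rates. We now find all couplings that give $\Sigma_{12}\equiv0$ for $n=3$ and one auxiliary cavity. The $\gamma_j$ are arbitrary, and we assume only that the $p_j$ are distinct and that $G_{3j}\ne0$.

Put $f_{ik}=\sum_jG_{ij}G_{kj}^*/(s+p_j)$. The Sherman–Morrison formula applied to Eq. (5) gives

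$$
\Sigma_{12}=f_{12}-\frac{f_{13}f_{32}}{s+q_3+f_{33}} .
\tag{19}
$$

Define the cubic and the quartic

$$
Q(s)=\prod_j(s+p_j),\qquad P(s)=Q(s)\,(s+q_3+f_{33}).
\tag{20}
$$

They have no common zero, because $P(-p_j)=|G_{3j}|^2Q'(-p_j)\ne0$. By interpolation, any signal couplings can be written uniquely as

$$
G_{1j}=\frac{R_1(-p_j)}{G_{3j}^*\,Q'(-p_j)},\qquad G_{2j}^*=\frac{R_2(-p_j)}{G_{3j}\,Q'(-p_j)},
\tag{21}
$$

with polynomials $R_1$ and $R_2$ of degree at most two. Then $f_{13}=R_1/Q$ and $f_{32}=R_2/Q$, and Eq. (19) becomes

$$
\Sigma_{12}=\sum_j\frac{1}{s+p_j}\left.\frac{R_1R_2}{PQ'}\right|_{-p_j}-\frac{R_1(s)R_2(s)}{P(s)Q(s)} .
\tag{22}
$$

The sum is exactly the pole part of $R_1R_2/(PQ)$ at the zeros of $Q$. That function vanishes at infinity, so $\Sigma_{12}$ is minus its pole part at the zeros of $P$. Hence $\Sigma_{12}\equiv0$ if and only if $P$ divides $R_1R_2$. Comparing degrees, we obtain for nonzero couplings

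$$
\Sigma_{12}\equiv0\iff R_1=\lambda_1P_1,\quad R_2=\lambda_2P_2,\quad P=P_1P_2,
\tag{23}
$$

where $P_1$ and $P_2$ are monic quadratics and $\lambda_1,\lambda_2$ are constants.

*For any damping rates, the isolating pump settings are given by Eq. (21) and the factorizations of the quartic $P$ into two quadratics.* No intrinsic parameter of the device has to be tuned.

This provides an independent check of Eq. (16). At $\gamma=0$, direct evaluation gives $Q=s(s^2+J^2)$, $P=P_0^2$ and $R_1=R_2=J^2P_0/\sqrt2$, where $P_0=s^2+\sqrt2Js+J^2$.

High efficiency also survives unequal damping. Keep $\kappa_i$, $\delta_j$ and $G_{3j}$ at their $\gamma=0$ values in the example, and let $\epsilon=\max_j\gamma_j/\kappa$ be small. In units of $\kappa$, the coefficients of $P$ change by $O(\epsilon)$, so each of its two double zeros splits by $O(\sqrt\epsilon)$. Assign one zero of each pair to $P_1$ and the other to $P_2$, and take $\lambda_i=J^2/\sqrt2$. The couplings (21) then differ from Eq. (16) by $O(\sqrt\epsilon)$.

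First evaluate $T_{21}(0)$ with these couplings but with the mechanical damping removed. It is a smooth function of the couplings, because $M$ is invertible at the reference point. It never exceeds 1 and equals 1 at that point, so its gradient vanishes there and it equals $1-O(\epsilon)$. Restoring the damping changes it by a further $O(\epsilon)$. The same argument applies to $T_{13}(0)$. Therefore

$$
T_{12}\equiv0,\qquad T_{21}(0)=1-O(\epsilon),\qquad T_{13}(0)=1-O(\epsilon).
\tag{24}
$$

These estimates also control the thermal noise. Suppose that the mechanical baths hold at most $\bar n$ quanta. By unitarity of $U$, they add at most $\bar n(1-T_{21})$ quanta to output 2 and at most $\bar n(1-T_{13})$ quanta to output 1. With vacuum at the auxiliary input, the added noise at band center is thus $O(\bar n\epsilon)$ in both directions. In the basic two-mode isolator, by contrast, the isolated port emits the full mechanical occupation [5,9].

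### Limits on efficiency and bandwidth

We now bound the efficiency of every one-way converter of the form (2), with any number of modes. Both bounds use one elementary fact. If a triangular matrix $X$ is a contraction, then $\det(I-X^\dagger X)\ge0$, which reads

$$
|y|^2\le(1-|x_1|^2)(1-|x_2|^2)\qquad\text{for}\qquad X=\begin{pmatrix}x_1&0\\y&x_2\end{pmatrix}.
\tag{25}
$$

First fix the pump strengths. Let $\gamma=\min_j\gamma_j>0$, and define the total cooperativities $C_i=4|v_i|^2/(\kappa_i\gamma)$. At real $\omega$, Eq. (5) gives $\chi^{-1}+(\chi^{-1})^\dagger\ge\gamma$. This is equivalent to $\gamma\chi-I$ being a contraction.

By Eqs. (7) and (9), the compression of $\gamma\chi-I$ to the orthonormal pair $v_i/|v_i|$ has the form (25), with

$$
\Sigma_{ii}=\tfrac14\kappa_iC_i(1+x_i),\qquad \Sigma_{21}=\tfrac14\sqrt{\kappa_1\kappa_2C_1C_2}\;y .
$$

Put $\xi_i={\rm Re}\,x_i$ and use $|d_i|\ge{\rm Re}\,d_i$ in Eq. (6). This gives

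$$
T_{21}\le\prod_{i=1,2}\frac{4C_i(1-\xi_i^2)}{(2+C_i+C_i\xi_i)^2}.
\tag{26}
$$

The identity $(2+C+C\xi)^2-4(1+C)(1-\xi^2)=[C+(2+C)\xi]^2$ shows that each factor is at most $C_i/(1+C_i)$. Hence, at every frequency,

$$
T_{21}\le\frac{C_1}{1+C_1}\,\frac{C_2}{1+C_2}.
\tag{27}
$$

The bound is sharp. In Eq. (15), set $4J_i^2=\kappa_i\gamma C_i$ and $4K_i^2=\Lambda_i\gamma(1+C_i)$. Then $|t_i(0)|^2\to C_i/(1+C_i)$ as $\Lambda_i/\gamma\to\infty$. The minimal converter thus approaches the best efficiency that any number of modes allows.

For $C_1=C_2=C\gg1$, the limit is about $1-2/C$. The two-mode isolator reaches $1-1/C$ at its single working frequency [5,9]. Isolation at all frequencies therefore costs asymptotically a factor of two in signal cooperativity.

Next fix the linewidths $\kappa_i$, and require $T_{21}\ge T_0$ throughout a band of width $W$. The reflection coefficient $-U_{ii}=1-\kappa_i/s+O(s^{-2})$ is analytic and bounded by one for ${\rm Re}\,s>0$. It therefore obeys the Bode–Fano inequality [18], which has also been applied to circulators [19]:

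$$
\int_{-\infty}^{\infty}\ell_i(\omega)\,d\omega\le2\pi\kappa_i,\qquad \ell_i=-\ln T_{ii}\ge0 .
\tag{28}
$$

Applying Eq. (25) to the signal block of $U$ gives $\ln T_{21}\le\sum_i\ln(1-e^{-\ell_i})$. The function $\ln(1-e^{-\ell})$ is increasing and concave. Averaging over the band and using Jensen's inequality, we find

$$
T_0\le\big(1-e^{-2\pi\kappa_1/W}\big)\big(1-e^{-2\pi\kappa_2/W}\big).
\tag{29}
$$

This bound is also sharp. Fano [18] showed that lossless Chebyshev ladders approach the limit (28) as their length grows. The equations of such a ladder are those of one of our chains with $\gamma=0$. Thus, for any $\tau_i<1-e^{-2\pi\kappa_i/W}$, there is a chain with first linewidth $\kappa_i$ and $|t_i|^2\ge\tau_i$ on $|\omega|\le W/2$. Joining two such chains by Eq. (12) gives $T_{21}\ge\tau_1\tau_2$ on the band, still with one auxiliary cavity.

## IV. Optical circulator

With $a_3$ as a third port, the design (16) already circulates photons as $a_1\to a_2\to a_3\to a_1$. For $\gamma=0$, unitarity and Eq. (14) give $T_{12}=0$ and

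$$
T_{23}=T_{31}=\frac{(2\omega/\kappa)^6}{[1+(2\omega/\kappa)^6]^2}.
\tag{30}
$$

These two leakages are of sixth order in the detuning, whereas Eq. (8) is of second order. We now remove all leakage, for any number of ports.

In this section $a_1,\dots,a_N$ ($N\ge3$) are signal cavities. All cavities have linewidth $\kappa$ and zero detuning. We first take $\gamma_j=0$ and use units with $\kappa=4$. Let $\Pi$ be the cyclic shift, $\Pi_{l+1,l}=1$, with indices taken modulo $N$. We will realize the signal scattering matrix

$$
U_{\rm sig}=\frac{\Pi-s^6I}{B(s)^2}.
\tag{31}
$$

This target is suggested by placing a constant-resistance diplexer [20] at each port of an ideal circulator.

Introduce the Fourier modes $\alpha_k=N^{-1/2}\sum_le^{il\phi_k}a_l$, with $\phi_k=2\pi k/N$ and $k=0,\dots,N-1$. They are damped independently at the rate $\kappa$, and they diagonalize $\Pi$ with eigenvalues $e^{i\phi_k}$. It is therefore enough to give each $\alpha_k$ the reflection coefficient $(e^{i\phi_k}-s^6)/B^2$, using its own mechanical modes and its own auxiliary cavity $c_k$.

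Drop the index $k$, put $\sigma=2\sin(\phi/2)$, and seek the following scattering matrix for the pair $(\alpha,c)$:

$$
u=\frac1{B(s)^2}\begin{pmatrix}e^{i\phi}-s^6&\sigma s^3\\ \sigma s^3&e^{-i\phi}-s^6\end{pmatrix}.
\tag{32}
$$

By Eq. (4), this requires a $2\times2$ self-energy $\Sigma$ with $s+2+\Sigma=4(I+u)^{-1}$. Define

$$
F=8s^4+8s^2+1+\cos\phi,\qquad Y=4s^5+10s^3+4s,
$$

so that $B^2=s^6+F-\cos\phi+Y$. The identity $B(s)^2B(-s)^2=(1-s^6)^2$ gives $\det(I+u)=2F/B^2$. Hence

$$
\Sigma=\frac2F\begin{pmatrix}Y-i\sin\phi&-\sigma s^3\\-\sigma s^3&Y+i\sin\phi\end{pmatrix}-sI ,
\tag{33}
$$

which vanishes at infinity.

At $s=-i\cos\theta$ we have $F=\cos4\theta+\cos\phi$. The poles of $\Sigma$ are therefore at $s=-i\cos\theta_j$, where

$$
\theta_j=\frac{\phi+\pi}4+\frac{j\pi}2,\qquad j=0,1,2,3 .
\tag{34}
$$

They are simple when $\sin\phi\ne0$. At these points,

$$
F'=16i\cos\theta_j\cos2\theta_j,\qquad Y=2i\cos\theta_j\cos2\theta_j\,(1+\sin^2\theta_j),
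$$

$$
\sin\phi=-4\sin\theta_j\cos\theta_j\cos2\theta_j,\qquad \sigma=-2(-1)^j\cos2\theta_j .
$$

Substitution shows that each residue is a positive matrix of rank one:

$$
\Sigma=\sum_{j=0}^3\frac{w_jw_j^T}{s+i\cos\theta_j},\qquad w_j=\frac12\begin{pmatrix}1+\sin\theta_j\\(-1)^j(1-\sin\theta_j)\end{pmatrix}.
\tag{35}
$$

The identity extends to $\sin\phi=0$ by continuity. Equation (35) is the self-energy of four independent mechanical modes with detunings $\cos\theta_j$, coupled to $(\alpha,c)$ by the two components of $w_j$. This proves that Eq. (31) is realized by a Hamiltonian of the form (2).

Restoring units, the mechanical mode $b_{kj}$ has the detuning and couplings

$$
\delta_{kj}=\frac\kappa4\cos\theta_{kj},\qquad
G_{a_l,kj}=\frac{\kappa(1+\sin\theta_{kj})}{8\sqrt N}\,e^{-il\phi_k},\qquad
G_{c_k,kj}=(-1)^j\frac\kappa8(1-\sin\theta_{kj}),
\tag{36}
$$

where $\theta_{kj}$ is Eq. (34) with $\phi=\phi_k$. For $k=0$ we have $\sigma=0$, so the auxiliary cavity is not needed. Two mechanical modes then suffice, with detunings $\pm\kappa/(4\sqrt2)$ and coupling $\sqrt3\kappa/8$ to $\alpha_0$.

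A common mechanical damping rate $\gamma$ is included by giving every cavity the linewidth $\kappa+\gamma$. This replaces $M$ by $M+\gamma/2$ and preserves all zeros of the resolvent. We conclude that *$4N-2$ mechanical modes and $N-1$ auxiliary cavities give*

$$
U_{l+1,l}=\frac{1+\gamma/\kappa}{B\big((2\gamma-4i\omega)/\kappa\big)^2},\qquad U_{ml}\equiv0\quad(m\ne l,\,l+1).
\tag{37}
$$

For $\gamma\to0$, the forward probability is $[1+(4\omega/\kappa)^6]^{-2}$ at every port. Photons outside the passband are reflected or leave through the auxiliary cavities, and they never reach a wrong signal port. Reversing the sign of the phases $l\phi_k$ in Eq. (36) reverses the circulation.

The derivation used only the eigenvectors and eigenphases of $\Pi$. It therefore realizes Eq. (31) for any unitary $\Pi$, with at most $4N$ mechanical modes and $N$ auxiliary cavities.

## V. Conclusions

We have shown that microwave–optical conversion can be exactly one-way at all frequencies with only red-sideband optomechanical couplings. Three mechanical modes and one auxiliary cavity are necessary and sufficient, and the pump settings for arbitrary damping follow from factorizing a quartic. Equations (27) and (29) are sharp limits on all converters of this kind, and our construction approaches each of them. We have also constructed an $N$-port circulator with no leakage between signal ports at any frequency.

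These results are exact within the linearized rotating-wave model. In an experiment, the neglected nonresonant terms and errors in the relative amplitudes and phases of the tones will set a finite isolation. For the circulator we have assumed equal mechanical damping rates, and we do not claim that its number of modes is minimal.
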